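\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\Zs}{Z_{\mathrm{seq}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exmple}[thm]{Example}
\newtheorem{mthm}{Theorem}
\newtheorem{Rem}[mthm]{Remark}
\newtheorem{Definition}[mthm]{Definition}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\proof}{\noindent{\textsl{Proof}.}\hskip 3pt}

\begin{document}

\begin{center}
{\bf\Large Apollonius' problem\\ and\\ exponentially large Zariski $N$-plets\\[3pt] for conic arrangements with nodes and tacnodes}
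\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the embedded topology of conic arrangements that arise from Apollonius' problem. It follows that the largest Zariski $N$-plet of arrangements of $n$ conics with only nodes and tacnodes satisfies $32^{\,n-o(n)}\le N\le 12^{5n}$.
\end{abstract}

\section*{Introduction}

In this article, we ask how many embedded topological types can share one combinatorial type among arrangements of $n$ smooth conics with only nodes and tacnodes. Bannai and Tokunaga \cite{bt}, extending a Zariski pair of Namba and Tsuchihashi \cite{nt}, found about $n^2/12$ types. We show that the true growth is exponential. Our examples have $32^{\,n-o(n)}$ types, and we classify them completely.

Put $X=\PP^1\times\PP^1$ and $\iota(x,y)=(y,x)$. The quotient map $\pi:X\to X/\langle\iota\rangle=\PP^2$ is a double cover, ramified along the diagonal $R$ and branched along a smooth conic $\mcQ$. For $g\in G:=\mathrm{SL}(2,\CC)$, we call the graph $\Gamma_g\subset X$ of $g$ a {\it circle}, and we regard $g$ and $-g$ as its two {\it orientations}. Let $V\cong(\ZZ/2\ZZ)^2$ be the group of transformations $g\mapsto\pm g^{\pm1}$ of $G$. Two conics are called {\it bitangent} if they are tangent at two distinct points. We start from two classical facts (see \S1).

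\begin{enumerate}
\item[(I)] The smooth conics bitangent to $\mcQ$ are the curves $\mcC(g):=\pi(\Gamma_g)$ with $\tr g\ne0,\pm2$. The conic determines $g$ up to the action of $V$.
\item[(II)] Write $g\sim v$ if $g\neq v$ and $\tr(g^{-1}v)=2$. Distinct circles $\Gamma_g$ and $\Gamma_v$ are tangent if and only if $g\sim v$ or $g\sim -v$.
\end{enumerate}

By a {\it contact arrangement} we mean an arrangement of smooth conics $\mcB=\mcQ+\mcC_1+\dots+\mcC_r$ with only nodes and tacnodes in which every $\mcC_i$ is bitangent to $\mcQ$. Let $\Lambda(\mcB)\subset G$ be the set of the $4r$ matrices that represent $\mcC_1,\dots,\mcC_r$. Our first result says that oriented tangency, although it is defined by a trace, is topological.

\begin{mthm}\label{thm:orientation}
Let $\mcB$ and $\mcB'$ be contact arrangements, let $h:(\PP^2,\mcB)\to(\PP^2,\mcB')$ be a homeomorphism with $h(\mcQ)=\mcQ$, and let $\tilde h$ be a lift of $h$ to $X$. There is a $V$-equivariant bijection $\Lambda(\mcB)\to\Lambda(\mcB')$, $g\mapsto g'$, such that
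\[
\tilde h(\Gamma_g)=\Gamma_{g'},\qquad\qquad g\sim v\iff g'\sim v'.
\]
\end{mthm}

To state the applications, we need two definitions.

\begin{Definition}{\rm
Reduced plane curves $\mcB_1,\dots,\mcB_N$ form a {\it Zariski $N$-plet} if they have the same combinatorial type and the pairs $(\PP^2,\mcB_i)$ are mutually non-homeomorphic.}
\end{Definition}

See \cite{act} for combinatorial types and their relation to tubular neighborhoods. For conic arrangements with only nodes and tacnodes, the combinatorial type records the number of points of tangency of each pair of conics.

\begin{Definition}{\rm
\begin{enumerate}
\item[(i)] A contact arrangement is {\it sequential} if, for a suitable numbering, each $\mcC_j$ has at most three points of tangency with $\mcC_1+\dots+\mcC_{j-1}$. (Three is the number of parameters of a conic bitangent to $\mcQ$.)
\item[(ii)] Let $H$ be a set of $k$ three-element subsets of $\{1,\dots,m\}$. An {\it Apollonian arrangement of type $H$} is a contact arrangement with labeled components
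\[
\mcQ+\sum_{i=1}^m\mcA_i+\sum_{e\in H}\mcC_e
\]
such that $\mcA_i$ and $\mcC_e$ have exactly one point of tangency when $i\in e$, and all other pairs among the $\mcA_i$ and $\mcC_e$ are transversal.
\end{enumerate}}
\end{Definition}

Apollonian arrangements are sequential. They are counted by the following data. Consider families $\sigma=(\sigma_{e,i})_{i\in e\in H}\in V^{3k}$, and let $\Sigma(H)$ be the set of their classes under the substitutions
\begin{equation}\label{eq:gauge}
\sigma_{e,i}\mapsto\kappa_e\kappa_i\sigma_{e,i}\qquad(\kappa_e,\kappa_i\in V).
\end{equation}
Put $E=\{(i,j,\rho)\mid 1\le i<j\le m,\ \rho\in V\}$. Given $\sigma$, the three {\it sides} of $e\in H$ are the elements $(i,j,\sigma_{e,i}\sigma_{e,j})$ of $E$ with $i,j\in e$ and $i<j$. We write $s\prec e$ if $s$ is a side of $e$, and define
\[
\partial_\sigma:\{\pm1\}^E\to\{\pm1\}^H,\qquad(\delta_s)_s\mapsto\Big(\prod_{s\prec e}\delta_s\Big)_e.
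\]
A substitution (\ref{eq:gauge}) only permutes $E$, so $\Coker\partial_\sigma$ depends only on the class of $\sigma$.

\begin{mthm}\label{thm:classification}
Two Apollonian arrangements of type $H$ are related by a label-preserving homeomorphism of $\PP^2$ if and only if they are joined by an equisingular deformation of labeled arrangements. The number of classes is
\[
N(H)=\sum_{[\sigma]\in\Sigma(H)}|\Coker\partial_\sigma|,
\]
and $2^{5k-2m^2}\le N(H)\le 2^{5k}$.
\end{mthm}

Let $Z(n)$ be the largest $N$ for which there is a Zariski $N$-plet of arrangements of $n$ smooth conics with only nodes and tacnodes. Let $\Zs(n)\le Z(n)$ be the same maximum for sequential contact arrangements, $\mcQ$ being counted among the $n$ conics. Our main result is the following.

\begin{mthm}\label{thm:main}
\begin{enumerate}
\item[(i)] For all sufficiently large $n$,
\[
2^{\,5n-7n^{2/3}}\le \Zs(n)\le 2^{5n}.
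\]
\item[(ii)] For every $n\ge4$,
\[
\tfrac12\big(3^{\,n-3}+3^{\lfloor n/2\rfloor-1}\big)\le \Zs(n)\le Z(n)\le12^{5n}.
\]
\item[(iii)] There is a constant $c$ such that every Zariski $N$-plet of arrangements of $n\ge3$ smooth conics, with arbitrary singularities, has $N\le c^n$.
\end{enumerate}
\end{mthm}

Thus $\log Z(n)$ has exact order $n$, worse singularities do not raise this order, and the base $32$ is optimal for sequential arrangements.

Let us compare this with \cite{bt}. A {\it $k$-NT arrangement} is an arrangement of conics $\mcC'+\mcC''+\mcC_1+\dots+\mcC_k$ with only nodes and tacnodes in which each $\mcC_j$ is bitangent to $\mcC'$ and $\mcC''$ and all other pairs are transversal. Let $y(k,3)$ be the number of partitions of $k$ into at most three parts. By \cite{bt}, there are Zariski $y(k,3)$-plets of $k$-NT arrangements for $k\ge3$; the case $k=2$ is \cite{nt}. The bound in (ii) is larger for every $n=k+2\ge4$:
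\[
\begin{array}{c|ccccc}
n&4&5&6&7&8\\ \hline
y(n-2,3)&2&3&4&5&7\\
\mbox{Theorem~\ref{thm:main} (ii)}&3&6&18&45&135
\end{array}
\]
Our last theorem shows that new combinatorial types were necessary, and that bitangencies alone already give exponential growth.

\begin{mthm}\label{thm:NT}
\begin{enumerate}
\item[(i)] For $k\ge3$, $k$-NT arrangements have exactly $y(k,3)$ embedded topological types.
\item[(ii)] There are Zariski $N$-plets with $N\ge3^{\,n-O(\sqrt n\log n)}$ of arrangements of $n$ conics with only nodes and tacnodes in which any two conics are transversal or bitangent.
\end{enumerate}
\end{mthm}

\begin{Rem}{\rm
\begin{enumerate}
\item[(a)] We do not determine the exponential growth rate of $Z(n)$ itself. We prove only that its lower and upper limits lie between $32$ and $12^5$.
\item[(b)] We know of no published Zariski $N$-plets of conics with nodes and tacnodes larger than those of \cite{bt}; see also \cite{bkt}. For a smooth quartic with bitangents and $4$-tangent conics, Shimada \cite{shimada} proved that homeomorphism types and deformation types agree, and that their number grows like the $62$nd power of the degree. For irreducible curves, L\"onne and Penegini \cite{lp} obtained subexponential growth. Degtyarev \cite{degtyarev} found exponentially many deformation types, leaving open whether they differ topologically.
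\item[(c)] Oriented contact and the quadratic form in Lemma~\ref{lem:T} come from Lie's sphere geometry \cite{cecil}. The cover $\pi$ was applied to Zariski $N$-plets in \cite{at,bs}. The argument of \S2 is in the spirit of the linking invariants of \cite{gm,gb}, and those of \S4 and \S6 are in the spirit of splitting types \cite{bannai} and splitting graphs \cite{shirane}. The three families that we separate for $n=4$ appear to be those behind Naruki's three families of quartic surfaces with singularities $3A_3+7A_1$ \cite{naruki}.
\end{enumerate}}
\end{Rem}

There are six sections. We collect facts on circles in \S1 and prove Theorem~\ref{thm:orientation} in \S2. Apollonian arrangements are constructed in \S3. Theorems~\ref{thm:classification}, \ref{thm:main} and \ref{thm:NT} are proved in \S4, \S5 and \S6.

\section{Preliminaries}

\subsection{Conic arrangements}

We work over $\CC$, and the conics of an arrangement are always smooth. Homeomorphisms need not preserve orientations. A homeomorphism between conic arrangements maps components to components and preserves the number of common points of any set of them. If there are only nodes and tacnodes, it therefore preserves the number of points of tangency of each pair.

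We use the standard fact that the members of a connected equisingular family are ambient isotopic (see \cite{act}). For conic arrangements, equisingular means that the singular points move continuously and stay distinct, while the components through each of them and their intersection multiplicities stay constant.

\subsection{Circles}

For $x,y\in\CC^2$ put $[x,y]=x_1y_2-x_2y_1$. The circle $\Gamma_g$ is defined by
\[
f_g(x,y):=[y,gx]=0.
\]
Circles are exactly the irreducible curves of bidegree $(1,1)$, and $R=\Gamma_I$. We have $f_{g^{-1}}(x,y)=-f_g(y,x)$, so $\iota(\Gamma_g)=\Gamma_{g^{-1}}$.

If $\tr g\ne0,\pm2$, then $\Gamma_g\neq\Gamma_{g^{-1}}$ and $\Gamma_g$ meets $R$ at two points. Since $\pi^*\mcQ=2R$, the map $\pi$ sends $\Gamma_g$ isomorphically onto a conic bitangent to $\mcQ$. Conversely, such a conic has an equation $q=l^2$, where $q$ defines $\mcQ$ and $l$ is linear. As $\pi^*q$ is a square, the conic splits into two circles exchanged by $\iota$. This gives (I). Fact (II) holds because the points of $\Gamma_g\cap\Gamma_v$ correspond to the eigenlines of $g^{-1}v$.

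Two circles have intersection number $2$. Hence $\mcQ$ and distinct conics bitangent to it form a contact arrangement as soon as no three components have a common point. In that case the points of tangency of $\mcC(g)$ and $\mcC(v)$ correspond bijectively to the elements $\rho\in V$ with $g\sim\rho v$.

On the space $M_2$ of $2\times2$ matrices consider the non-degenerate symmetric form $\langle g,v\rangle=\tr(\adj(g)v)$, for which $\langle g,g\rangle=2\det g$. For $g,v\in G$ put
\[
d(g,v)=\langle g,v\rangle-2=\tr(g^{-1}v)-2.
\]
Then $d(\rho g,\rho v)=d(g,v)$ for $\rho\in V$. For $w\in\CC^2$ define the nilpotent matrix $J_w$ by $J_wx=[w,x]w$. We have $v\sim a$ if and only if
\[
v^{-1}a=I+J_{w_a}
\]
for some $w_a\neq0$. The vector $w_a$, which also depends on $v$, is unique up to sign, and the point of tangency is $(w_a,vw_a)$. If $v\sim a$ and $v\sim b$, then
\begin{equation}\label{eq:squares}
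f_a(x,vx)=-[w_a,x]^2,\qquad d(a,b)=-\tr(J_{w_a}J_{w_b})=[w_a,w_b]^2.
\end{equation}
In particular, $d(a,b)\ne0$ if and only if $\Gamma_a$ and $\Gamma_b$ touch $\Gamma_v$ at different points.

\subsection{Circles tangent to given circles}

For $a_1,\dots,a_\nu\in G$ put $T(a_1,\dots,a_\nu)=\{v\in G\mid v\sim a_i\mbox{ for all }i\}$.

\begin{lem}\label{lem:T}
Let $0\le\nu\le3$, assume $d(a_i,a_j)\ne0$ for $i\neq j$, and put $T=T(a_1,\dots,a_\nu)$.
\begin{enumerate}
\item[(i)] The functions $d(\,\cdot\,,a_i)$ on $G$ have independent differentials at every point of $T$.
\item[(ii)] Let $\nu\le2$, with $a_2\ne-a_1$ if $\nu=2$. Then $T$ is non-empty and irreducible, and its affine span is $\{v\in M_2\mid\langle v,a_i\rangle=2\mbox{ for all }i\}$.
\item[(iii)] If $\nu=3$, then $T$ has at most two points.
\end{enumerate}
\end{lem}

\proof The differential of $d(\,\cdot\,,a_i)$ at $v\in T$ sends $v\xi$ $(\xi\in\mathfrak{sl}_2)$ to $-\tr(J_{w_{a_i}}\xi)$. By (\ref{eq:squares}) the $w_{a_i}$ are pairwise non-proportional. So the $J_{w_{a_i}}$ give at most three distinct points of the conic of nilpotent elements in $\PP(\mathfrak{sl}_2)$, and they are independent. This proves (i).

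For $\nu=0$ we have $T=G$, and for $\nu=1$ we have $T=\{a_1(I+J_w)\mid w\neq0\}$, so (ii) is clear in these cases. Let $\nu\ge2$. Give $M_2\oplus\CC$ the form $(g,z)\cdot(g',z')=\langle g,g'\rangle-2zz'$. The vector $(g,1)$ is isotropic exactly when $g\in G$, and $(g,1)\cdot(v,1)=d(g,v)$. The Gram determinant of the $(a_i,1)$ is $-d(a_1,a_2)^2$ or $2d(a_1,a_2)d(a_2,a_3)d(a_3,a_1)$. Hence their orthogonal complement $W$ is non-degenerate, and $T$ is the part $z\ne0$ of a smooth quadric in $\PP(W)\cong\PP^{4-\nu}$. This proves (iii). For $\nu=2$, the form $z$ vanishes on $W$ only if $(0,1)$ is a combination of $(a_1,1)$ and $(a_2,1)$, that is, if $a_2=-a_1$. This proves (ii). \qed

\begin{lem}\label{lem:add}
Let $\mcB$ be a contact arrangement, and let $a_1,\dots,a_\nu\in\Lambda(\mcB)$ $(0\le\nu\le2)$ represent distinct conics, with $d(a_1,a_2)\neq0$ if $\nu=2$. For general $v\in T(a_1,\dots,a_\nu)$, the curve $\mcB+\mcC(v)$ is a contact arrangement, and the $a_i$ are the only elements $c\in\Lambda(\mcB)$ with $v\sim c$.
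\end{lem}

\proof We need $\tr v\ne0$. We also need $\Gamma_v$ to be transversal to $R$ and to $\Gamma_c$ for $c\in\Lambda(\mcB)\setminus\{\pm a_i\}$, and to avoid the singular points of $\pi^{-1}(\mcB)$. Each of the latter conditions has the form
\[
\langle v,c\rangle^2\ne4\det c,
\]
where $c\in M_2$ is non-zero and is not a multiple of any $a_i$. For a point, $c$ has rank one.

Suppose that equality holds on all of $T$. By Lemma~\ref{lem:T} (ii), $\langle v,c\rangle$ is constant on the affine span of $T$, so $c=\sum\lambda_ia_i$. This is impossible for $\nu\le1$. For $\nu=2$ we get $4\det c-\langle v,c\rangle^2=4\lambda_1\lambda_2d(a_1,a_2)\ne0$, again a contradiction.

It remains to see that $\tr v\neq0$ for general $v$. This is clear for $\nu=0$. If $\nu\ge1$ and $\tr v=0$, then $v=-v^{-1}\sim-a_1^{-1}$, which has just been excluded. \qed

For $v\in T(a,b)$ with $d(a,b)\neq0$, define a rational function of degree one on $\Gamma_v$ by
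\[
\phi_v^{ab}(x,vx)=[w_a,w_b]\frac{[w_a,x]}{[w_b,x]}.
\]
It does not depend on the signs of $w_a$ and $w_b$. By (\ref{eq:squares}),
\begin{equation}\label{eq:phi}
(\phi_v^{ab})^2=d(a,b)\,\frac{f_a}{f_b}\Big|_{\Gamma_v},\qquad\phi_v^{ab}\phi_v^{ba}=-d(a,b).
\end{equation}
Negating $v$ and $a$ does not change $w_a$, and inverting them replaces $w_a$ by $\sqrt{-1}\,vw_a$. Hence
\begin{equation}\label{eq:phiV}
\phi_{-v}^{-a,-b}=\phi_v^{ab},\qquad\phi_{v^{-1}}^{a^{-1},b^{-1}}=-\phi_v^{ab}\circ\iota.
\end{equation}

\begin{lem}\label{lem:phi}
Let $\Gamma_a$ and $\Gamma_b$ be transversal, and let $v$ and $\bar v$ be distinct elements of $T(a,b)$. No point of $\Gamma_v\cap\Gamma_{\bar v}$ lies on $\Gamma_a\cup\Gamma_b$, and $\phi_{\bar v}^{ab}=-\phi_v^{ab}$ at every point of $\Gamma_v\cap\Gamma_{\bar v}$.
\end{lem}

\proof The definitions are compatible with the action of $G\times G$ on $X$. So we may assume $a=I$ and $b=\mathrm{diag}(\lambda,\lambda^{-1})$ with $\lambda^2\ne1$. Then $T(a,b)$ is given by
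\[
v_{11}=\frac{2\lambda}{1+\lambda},\qquad v_{22}=\frac2{1+\lambda},\qquad v_{12}v_{21}=-\Big(\frac{1-\lambda}{1+\lambda}\Big)^2.
\]
Hence $\bar v=DvD^{-1}$ for a diagonal $D\in G\setminus\{\pm I\}$. As functions of $x\in\PP^1$, we have $\phi^{ab}_{\bar v}(x)=\phi^{ab}_v(D^{-1}x)$. Since $\phi_v^{ab}$ is injective, the two functions agree only at $x=(1:0)$ and $x=(0:1)$. Corresponding columns of $v$ and $\bar v$ are not proportional, so $\Gamma_v$ and $\Gamma_{\bar v}$ do not meet over these two points. In particular they do not meet on $\Gamma_a\cap\Gamma_b$. At a common point, the two values are therefore distinct, and by (\ref{eq:phi}) they have the same square. So they are opposite and different from $0$ and $\infty$. \qed

Now let $\Gamma_a,\Gamma_b,\Gamma_c$ be pairwise transversal. For $v\in T(a,b,c)$, the product
\[
\tau(v;a,b,c):=\phi_v^{ab}\phi_v^{bc}\phi_v^{ca}=[w_a,w_b][w_b,w_c][w_c,w_a]=\tr(J_{w_a}J_{w_b}J_{w_c})
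\]
is a constant, and its square is $d(a,b)d(b,c)d(c,a)\neq0$. By Lemma~\ref{lem:phi},
\begin{equation}\label{eq:tau}
\tau(\bar v;a,b,c)=-\tau(v;a,b,c)\qquad\mbox{for distinct }v,\bar v\in T(a,b,c).
\end{equation}

\section{Proof of Theorem~\ref{thm:orientation}}

Since $H_1(\PP^2\setminus\mcQ,\ZZ)=\ZZ/2\ZZ$, the space $\PP^2\setminus\mcQ$ has only one connected double cover. So $h$ does lift to a homeomorphism $\tilde h$ of $X$. It commutes with $\iota$, preserves $R$, and maps the circles over $\mcB$ to those over $\mcB'$.

\begin{lem}\label{lem:root}
Suppose that $\tilde h$ maps distinct circles $\Gamma_a,\Gamma_b$ to $\Gamma_{a'},\Gamma_{b'}$. Then the quotient of $(f_{a'}/f_{b'})\circ\tilde h$ by $f_a/f_b$ has a continuous square root on $X\setminus(\Gamma_a\cup\Gamma_b)$.
\end{lem}

\proof By duality, the first homology group of this complement is the cokernel of $H_2(X)\to H^2(\Gamma_a\cup\Gamma_b)=\ZZ^2$. It is infinite cyclic, generated by a meridian of $\Gamma_a$. So $f_a/f_b$ induces an isomorphism onto $H_1(\CC^*)$, and for the same reason so does $(f_{a'}/f_{b'})\circ\tilde h$. The two isomorphisms agree up to sign. Hence the quotient has even winding number along every loop. \qed

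For each component $\mcC\ne\mcQ$ of $\mcB$, choose a path $\alpha_{\mcC}$ in $\mcQ$ joining the two points of $\mcC\cap\mcQ$, in such a way that these paths are pairwise disjoint. Choose also a return path $\beta_{\mcC}$ in $\mcC$ that meets no component other than $\mcC$ and $\mcQ$. For $g\in\Lambda(\mcB)$, let $\gamma_g$ be the loop in $R\cup\Gamma_g$ over $\alpha_{\mcC(g)}\beta_{\mcC(g)}$.

Let $A(g)$ be the set of $v\in\Lambda(\mcB)$ with $g\sim\pm v$, and put $\epsilon(g,v)=\frac12\langle g,v\rangle\in\{\pm1\}$ for $v\in A(g)$. Such a $v$ represents a conic other than $\mcC(g)$, because $\Gamma_g$ and $\Gamma_{g^{-1}}$ meet at two points. So $\gamma_g$ avoids $\Gamma_v$.

\begin{lem}\label{lem:eta}
There are signs $\eta(g,v)$, for $g\in\Lambda(\mcB)$ and $v\in A(g)$, with the following properties.
\begin{enumerate}
\item[(a)] For $v_1,v_2\in A(g)$, the winding number of $f_{v_1}/f_{v_2}$ along $\gamma_g$ is even if and only if $\eta(g,v_1)=\eta(g,v_2)$.
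\item[(b)] $\eta(g,v)\eta(v,g)=-\epsilon(g,v)$.
\item[(c)] $\eta(g,v)=-\eta(-g,v)=\eta(g,-v)=\eta(g^{-1},v^{-1})$.
\end{enumerate}
\end{lem}

\proof Identify $\mcQ$ with $R\cong\PP^1$. Lift each $\alpha_{\mcC}$ to a path $x_{\mcC}:[0,1]\to\CC^2\setminus\{0\}$ with $[x_{\mcC}(0),x_{\mcC}(1)]=1$. Fix $g$ and $v\in A(g)$, and write $p_t=x_{\mcC(g)}(t)$, $q_u=x_{\mcC(v)}(u)$ and $\epsilon=\epsilon(g,v)$. The end points are eigenvectors:
\[
gp_0=\lambda p_0,\quad gp_1=\lambda^{-1}p_1,\qquad vq_0=\mu q_0,\quad vq_1=\mu^{-1}q_1.
\]
Expanding $x$ in these bases, we get
\begin{equation}\label{eq:fixed}
[x,gx]=(\lambda-\lambda^{-1})[x,p_0][x,p_1],\qquad[x,vx]=(\mu-\mu^{-1})[x,q_0][x,q_1].
\end{equation}
Since the paths are disjoint, $[p_t,q_u]$ does not vanish on $[0,1]^2$, and so it has a continuous square root there. Let $K$ be the product of the values of this root at the four corners. It depends only on the two conics, and not on their order, because $(\sqrt{-1})^4=1$.

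We compare two square roots of $f_v$. The first is a continuous square root of $f_v(p_t,p_t)$ for $0\le t\le1$. By (\ref{eq:fixed}), the product of its values at $t=0$ and $t=1$ is $(\mu-\mu^{-1})K$.

For the second, write $g^{-1}v=\epsilon(I+J_w)$. Then $f_v(x,gx)=\ell_v(x)^2$ with $\ell_v(x)=\sqrt{-\epsilon}\,[w,x]$. Since $\tr v=\epsilon(\tr g+[w,gw])$, formula (\ref{eq:fixed}) gives
\[
\ell_v(p_0)\ell_v(p_1)=-\epsilon[w,p_0][w,p_1]=\frac{\epsilon\tr g-\tr v}{\lambda-\lambda^{-1}}.
\]

The two products have the same non-zero square, because
\[
f_v(p_0,gp_0)f_v(p_1,gp_1)=f_v(p_0,p_0)f_v(p_1,p_1).
\]
So their quotient
\[
\eta(g,v):=\frac{(\lambda-\lambda^{-1})(\mu-\mu^{-1})K}{\epsilon\tr g-\tr v}
\]
is a sign. Property (c) can be read off from this formula, and (b) follows from $\epsilon\tr v-\tr g=-\epsilon(\epsilon\tr g-\tr v)$.

For (a), the first construction gives a square root of $f_{v_1}/f_{v_2}$ along the part of $\gamma_g$ over $\alpha_{\mcC(g)}$, and $\ell_{v_1}/\ell_{v_2}$ is a square root along the part over $\beta_{\mcC(g)}$. At each of the two junctions these roots differ by a sign. The winding number is even exactly when the product of the two signs is $1$, and this product is $\eta(g,v_1)/\eta(g,v_2)$. \qed

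Apply Lemma~\ref{lem:eta} also to $\mcB'$, with the paths $h(\alpha_{\mcC})$ and $h(\beta_{\mcC})$, and call the resulting signs $\eta'$. The group $V$ acts freely on $\Lambda(\mcB)$ and $\Lambda(\mcB')$, and $\tilde h$ commutes with $\iota$. So we can choose a $V$-equivariant bijection $g\mapsto g'$ with $\tilde h(\Gamma_g)=\Gamma_{g'}$. It maps $A(g)$ onto $A(g')$, since two circles are tangent exactly when they have one common point.

By Lemma~\ref{lem:root} and (a), the sign $\theta(g)=\eta(g,v)\eta'(g',v')$ does not depend on $v\in A(g)$. Put $\theta(g)=1$ if $A(g)$ is empty. By (c), $\theta$ is constant on $V$-orbits. Replace $g'$ by $\theta(g)g'$ for every $g$. The bijection is still equivariant, and by (c) it now satisfies $\eta'(g',v')=\eta(g,v)$. By (b), $\epsilon(g',v')=\epsilon(g,v)$. This proves Theorem~\ref{thm:orientation}. \qed

\section{Construction of Apollonian arrangements of type $H$}

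For $s=(i,j,\rho)\in E$ and $a=(a_1,\dots,a_m)\in G^m$, put $d_s(a)=d(a_i,\rho a_j)$. Let $U\subset G^m$ be the open set on which no $d_s$ vanishes. For $a\in U$, the circles $\Gamma_{\rho a_i}$ and $\Gamma_{\rho'a_j}$ are transversal for all $i\neq j$ and $\rho,\rho'\in V$. Fix $\sigma\in V^{3k}$ and put
\[
M_\sigma=\{(a,v)\in U\times G^H\mid v_e\sim\sigma_{e,i}a_i\mbox{ for all }i\in e\in H\}.
\]
On $U\times G^H$ these relations are equivalent to the equations $d(v_e,\sigma_{e,i}a_i)=0$. By Lemma~\ref{lem:T} (i), the equations have independent differentials and $M_\sigma\to U$ is \'etale. For $e=\{i<j<l\}$, define a regular function on $M_\sigma$ by
\[
\tau_e=\tau(v_e;\sigma_{e,i}a_i,\sigma_{e,j}a_j,\sigma_{e,l}a_l).
\]
It satisfies $\tau_e^2=\prod_{s\prec e}d_s$.

\begin{lem}\label{lem:components}
The variety $M_\sigma$ has exactly $|\Coker\partial_\sigma|$ connected components. Two points $(a,v)$ and $(a',v')$ lie in the same component if there are numbers $\delta_s$, indexed by those $s\in E$ that occur as sides, such that
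\begin{equation}\label{eq:criterion}
\delta_s^2=\frac{d_s(a')}{d_s(a)},\qquad\frac{\tau_e(a',v')}{\tau_e(a,v)}=\prod_{s\prec e}\delta_s\quad(e\in H).
\end{equation}
\end{lem}

\proof Consider the finite \'etale covers of $U$
\[
\widehat U=\{(a,t)\mid t_s^2=d_s(a)\ (s\in E)\},\qquad Y=\Big\{(a,\tau)\ \Big|\ \tau_e^2=\prod_{s\prec e}d_s(a)\ (e\in H)\Big\}.
\]
For each $s$, Lemma~\ref{lem:add} with $\nu\le1$ gives a point of $G^m$ at which $d_s$ vanishes and no other $d_{s'}$ does. The differential of $d_s$ is non-zero there by Lemma~\ref{lem:T} (i). So no non-empty product of distinct $d_s$ is a square in $\CC(G^m)$, and $\widehat U$ is connected.

For $\zeta\in\{\pm1\}^H$, let $Y_\zeta$ be the image of the map $\widehat U\to Y$ given by $\tau_e=\zeta_e\prod_{s\prec e}t_s$. The $Y_\zeta$ are connected components of $Y$, and they cover $Y$. Comparing fibers over one point, we see that $Y_\zeta=Y_{\zeta'}$ if and only if $\zeta\zeta'$ is in the image of $\partial_\sigma$.

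The morphism $M_\sigma\to Y$ is \'etale, and it is injective by (\ref{eq:tau}). Hence it is an open immersion. We claim that its image is dense. Suppose first that $H$ consists of one triple $e$. Then $Y$ is connected. Also $M_\sigma$ is non-empty: choose $v_e$ first, and add the $a_i$ one at a time by Lemma~\ref{lem:add}. So both values of $\tau_e$ are attained over a general point of $U$. For arbitrary $H$, the $v_e$ are chosen independently once $a$ is given. Hence $M_\sigma$ contains the whole general fiber of $Y\to U$. This proves the claim and the first statement.

Finally assume (\ref{eq:criterion}). For the remaining $s\in E$, let $\delta_s$ be any square root of $d_s(a')/d_s(a)$. If $(a,t)\in\widehat U$, then $(a',(\delta_st_s)_s)\in\widehat U$. So the two points lie in the same $Y_\zeta$. \qed

Next we rule out unexpected tangencies and triple points.

\begin{prop}\label{prop:generic}
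Let $M_\sigma^\circ$ be the set of $(a,v)\in M_\sigma$ for which $\mcQ+\sum_i\mcC(a_i)+\sum_e\mcC(v_e)$ is an Apollonian arrangement of type $H$. Then $M_\sigma^\circ$ is Zariski open and dense in $M_\sigma$.
\end{prop}

\proof {\it Step 1.} We show that, on a dense open subset of $M_\sigma$,
\begin{equation}\label{eq:distinct}
d(\sigma_{e,i}v_e,\sigma_{e',i}v_{e'})\ne0\qquad(e\ne e',\ i\in e\cap e').
\end{equation}
By (\ref{eq:squares}), this says that the two circles touch $\Gamma_{a_i}$ at different points. Write $e=\{i,j,l\}$ with $l\notin e'$, and start from any point of $M_\sigma$. Move $v_e$ to a nearby point $\bar v_e\ne v_e$ of the curve $T(\sigma_{e,i}a_i,\sigma_{e,j}a_j)$. Move $a_l$ so that $\sigma_{e,l}a_l$ is multiplied on the left by $\bar v_ev_e^{-1}$, and keep the other entries of $a$ fixed. The three relations for $e$ persist. Since $M_\sigma\to U$ is \'etale, this motion extends to one in $M_\sigma$, during which $v_{e'}$ is constant. By Lemma~\ref{lem:phi}, the point of tangency belonging to $e$ has moved. So (\ref{eq:distinct}) cannot fail on a non-empty open set.

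{\it Step 2.} The set $M_\sigma^\circ$ is defined by open conditions: the traces differ from $0$ and $\pm2$, the conics are distinct, there are no further tangencies, and there are no triple points. Each condition involves at most three of the matrices.

Let $S\subset\{1,\dots,m\}\sqcup H$ have at most three elements, and let $P_S\subset G^S$ be defined by the relations $v_e\sim\sigma_{e,i}a_i$ with $i,e\in S$ and $i\in e$. The graph of these relations is bipartite and has at most three vertices, so it is a forest. Hence $P_S$ is isomorphic to a product of copies of $G$ and $T(I)$, and it is smooth and irreducible. By Lemma~\ref{lem:add} with $\nu\le1$, a general point of $P_S$ satisfies all the conditions that involve only $S$.

It is therefore enough to show that $M_\sigma\to P_S$ is a submersion wherever (\ref{eq:distinct}) holds. Take a tangent vector of $P_S$. For each $i\notin S$, at most three triples $e\in S$ contain $i$. By (\ref{eq:distinct}) and Lemma~\ref{lem:T} (i), we can choose the variation of $a_i$ so that the equations $d(a_i,\sigma_{e,i}v_e)=0$ for these $e$ hold to first order. Then, for each $e\notin S$, Lemma~\ref{lem:T} (i) gives a variation of $v_e$ for which its three equations hold to first order. The result is a tangent vector of $M_\sigma$ that lifts the given one. \qed

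\section{Proof of Theorem~\ref{thm:classification}}

A {\it marking} of an Apollonian arrangement $\mcB$ is a choice of matrices with $\mcA_i=\mcC(a_i)$ and $\mcC_e=\mcC(v_e)$. A marking lies in $M_\sigma^\circ$ for a unique $\sigma$. The other markings are $(\kappa_ia_i,\kappa_ev_e)$, and they change $\sigma$ by (\ref{eq:gauge}). Fix a representative of each class in $\Sigma(H)$. Then $\mcB$ has a marking in $M_\sigma^\circ$ for exactly one representative $\sigma$.

Two markings of $\mcB$ in the same $M_\sigma^\circ$ lie in the same component. Indeed, they satisfy $\kappa_i=\kappa_e$ whenever $i\in e$. For a side $s=(i,j,\rho)$ we then have $\kappa_i=\kappa_j$, so $d_s$ is unchanged. Put $\delta_s=-1$ if $\kappa_i$ is one of the maps $g\mapsto\pm g^{-1}$, and $\delta_s=1$ otherwise. By (\ref{eq:phiV}), condition (\ref{eq:criterion}) holds.

Thus $\mcB$ determines a pair
\[
\Phi(\mcB)=(\sigma,\ \mbox{a connected component of }M_\sigma).
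\]

\begin{prop}\label{prop:invariant}
If there is a label-preserving homeomorphism $h:(\PP^2,\mcB)\to(\PP^2,\mcB')$, then $\Phi(\mcB)=\Phi(\mcB')$.
\end{prop}

\proof Take $\tilde h$ and $g\mapsto g'$ as in Theorem~\ref{thm:orientation}. If $(a_i,v_e)$ is a marking of $\mcB$ in $M_\sigma^\circ$, then $(a_i',v_e')$ is a marking of $\mcB'$ in the same $M_\sigma^\circ$. We construct numbers $\delta_s$ as in (\ref{eq:criterion}).

Put $F_g=f_g/f_I$. Then $F_{-g}=-F_g$ and $F_{g^{-1}}=F_g\circ\iota$. By Lemma~\ref{lem:root}, for each $b\in\bigcup_iVa_i$ there is a continuous function $u_b$ on $X\setminus(R\cup\Gamma_b)$ with
\[
u_b^2=(F_{b'}\circ\tilde h)/F_b.
\]
We choose $u_{a_i}$ freely, and fix the others by $u_{-b}=u_b$ and $u_{b^{-1}}=u_b\circ\iota$.

Let $b\in Va_i$ and $c\in Va_j$ with $i\ne j$, and let $g\in\Lambda(\mcB)\cap T(b,c)$. On the connected set $\Gamma_g\setminus(R\cup\Gamma_b\cup\Gamma_c)$, consider the continuous function
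\[
\delta(g;b,c)=\frac{\phi_{g'}^{b'c'}\circ\tilde h}{\phi_g^{bc}}\cdot\frac{u_c}{u_b}.
\]
By (\ref{eq:phi}) its square is $d(b',c')/d(b,c)$, so it is constant. It has three properties.

\begin{enumerate}
\item[(1)] {\it It does not depend on $g$.} Let $\bar g\ne g$ be another choice. It represents a different conic, because no $\mcC_e$ touches $\mcA_i$ twice. As $\mcB$ has no triple point, a point of $\Gamma_g\cap\Gamma_{\bar g}$ lies outside $R\cup\Gamma_b\cup\Gamma_c$. Evaluate both functions there. By Lemma~\ref{lem:phi}, passing from $g$ to $\bar g$ changes the sign of both the numerator and the denominator of the first factor.
\item[(2)] {\it It is symmetric in $b$ and $c$.} By (\ref{eq:phi}), $\delta(g;b,c)\delta(g;c,b)=d(b',c')/d(b,c)=\delta(g;b,c)^2$.
\item[(3)] {\it It is unchanged when one element of $V$ is applied to $g$, $b$ and $c$.} This follows from (\ref{eq:phiV}), the choice of the $u_b$, and $\tilde h\circ\iota=\iota\circ\tilde h$.
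\end{enumerate}

Hence $\delta(v_e;\sigma_{e,i}a_i,\sigma_{e,j}a_j)$ depends only on the corresponding side $s\in E$, and not on $e$. Call it $\delta_s$. Now multiply the three functions $\delta$ attached to $e$, taking the pairs in cyclic order. The factors $u_b$ cancel, and we obtain $\tau_e(a',v')/\tau_e(a,v)=\prod_{s\prec e}\delta_s$. So Lemma~\ref{lem:components} applies. \qed

By Proposition~\ref{prop:generic}, each component of $M_\sigma$ meets $M_\sigma^\circ$ in a non-empty connected set. So every possible value of $\Phi$ occurs, and two arrangements with the same value are joined by an equisingular deformation. Such a deformation yields a label-preserving homeomorphism. Together with Proposition~\ref{prop:invariant}, this shows that $\Phi$ is a complete invariant for both equivalence relations. Lemma~\ref{lem:components} now gives the formula for $N(H)$.

The set $\Sigma(H)$ is the quotient of $V^{3k}$ by $V^m\times V^k$, and the factor $V^k$ acts freely. Also $|E|=2m(m-1)$. Therefore
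\[
4^{2k-m}\le|\Sigma(H)|\le4^{2k},\qquad2^{k-2m(m-1)}\le|\Coker\partial_\sigma|\le2^k,
\]
and the bounds for $N(H)$ follow. \qed

\begin{exmple}{\rm
Let $H$ consist of all four triples in $\{1,2,3,4\}$. The incidence graph of $H$ is a cube, so $|\Sigma(H)|=4^5$. The map $\partial_\sigma$ fails to be surjective only if every side belongs to two triples. This means that $\sigma$ has trivial product around each face of the cube, so its class is trivial. The cokernel then has order $2$. Hence these labeled arrangements of nine conics have exactly $1025$ types.}
\end{exmple}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Lower bounds}

In the arrangements of this subsection, $\mcQ$ is the only conic that is bitangent to all the others. So every homeomorphism between them preserves $\mcQ$.

For (i), put $m=\lceil(6n)^{1/3}\rceil+2$ and $k=n-m-1$. For large $n$ we have $0<k\le\binom m3$, so we can choose a set $H$ of $k$ triples. A labeling of an Apollonian arrangement of type $H$ is determined by the choice of $\mcA_1,\dots,\mcA_m$. Hence at most $n^m$ labeled classes give the same unlabeled topological type. By Theorem~\ref{thm:classification},
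\[
\log_2\Zs(n)\ge5k-2m^2-m\log_2n=5n-(2\cdot6^{2/3}+o(1))\,n^{2/3}.
\]
Since $2\cdot6^{2/3}<7$, the lower bound in (i) follows.

For (ii), consider contact arrangements $\mcQ+\mcC_1+\dots+\mcC_{n-1}$ in which $\mcC_i$ and $\mcC_j$ have one point of tangency if $1\le|i-j|\le2$, and are transversal otherwise. They are sequential. Take any sequence $\rho_1,\dots,\rho_{n-3}$ in $V\setminus\{1\}$. By Lemma~\ref{lem:add} we can construct such an arrangement step by step, with $\mcC_j=\mcC(g_j)$ and
\[
g_{j+1}\sim g_j,\qquad g_{j+2}\sim\rho_jg_j.
\]
The lemma applies because $\rho_j\ne1$ and $\mcC_j$ touches $\mcC_{j+1}$ only once, so that $d(g_{j+1},\rho_jg_j)\neq0$.

For any choice of matrices $g_j$ representing the conics, label each tangent pair $\{i,j\}$ by the element $\rho\in V$ with $g_i\sim\rho g_j$. The product of the labels around a triangle of tangent pairs does not depend on this choice. By Theorem~\ref{thm:orientation}, it is preserved by homeomorphisms. The triangles are the sets $\{j,j+1,j+2\}$, with products $\rho_j$, and two of them share an edge exactly when they are consecutive. So the sequence $(\rho_j)$ is a topological invariant up to reversal. The number of sequences up to reversal is $\frac12(3^{n-3}+3^{\lfloor n/2\rfloor-1})$.

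\subsection{The upper bound for sequential arrangements}

Fix a sequential combinatorial type and a numbering as in the definition, with $r=n-1$. Given an arrangement of this type, choose matrices $g_1,\dots,g_r$ for its conics in turn. The tangencies of $\mcC_j$ with earlier conics give at most three relations $g_j\sim\rho g_i$ with $i<j$. By the choice of $g_j$, we can make the first of these $\rho$ trivial. So at most $16^r$ systems of relations have to be considered.

Fix one system. Let $L_j$ be the variety of all $(g_1,\dots,g_j)$ that define a contact arrangement with exactly the prescribed relations. A non-empty fiber of $L_j\to L_{j-1}$ is Zariski open in some $T(a_1,\dots,a_\nu)$ with $\nu\le3$. Since the points of tangency on $\mcC_j$ are distinct, (\ref{eq:squares}) gives $d(a_i,a_{i'})\ne0$ for $i\neq i'$. Also $a_{i'}\neq-a_i$, because the fiber is non-empty.

By Lemma~\ref{lem:T}, the morphism $L_j\to L_{j-1}$ is smooth and its fibers have at most two connected components. So every $L_j$ is smooth. Each component of $L_j$ dominates a component of $L_{j-1}$, and at most two dominate the same one. Hence $L_r$ has at most $2^r$ components. Each of them is an equisingular family, so $\Zs(n)\le32^{n-1}$.

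\subsection{The general upper bounds}

We use a standard consequence of B\'ezout's theorem: {\it an algebraic subset of $\CC^M$ defined by any number of polynomials of degree at most $D$ has at most $D^M$ irreducible components.} Indeed, the sum of $D^{\dim W}\deg W$ over the irreducible components $W$ equals $D^M$ for $\CC^M$, and it does not increase when one more equation is imposed.

After a projective transformation, no conic of a given arrangement passes through $(0:0:1)$. We represent such a conic by its symmetric matrix with last diagonal entry $1$. A numbered arrangement of $n$ conics is then a point of $\CC^{5n}$.

Let $S$ and $S'$ be the matrices of two distinct smooth conics. The conics fail to be transversal if and only if the discriminant of the cubic $\det(S'-tS)$ vanishes. This is an equation of degree at most $12$. They are bitangent or meet at a single point if and only if some $S'-tS$ has rank one. This means that the minimal polynomial of $S^{-1}S'$ has degree at most $2$, or equivalently that $S$, $S'$ and $S'\adj(S)S'$ are linearly dependent. These are equations of degree at most $6$.

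Fix a combinatorial type with only nodes and tacnodes. Let $W\subset\CC^{5n}$ be defined by the first equation for the pairs with one point of tangency, and by the second set of equations for the bitangent pairs. The arrangements of the given type form a Zariski open subset of $W$: we require that the conics be smooth and distinct, that no three have a common point, and that each pair have at least the prescribed number of common points. This subset has at most $12^{5n}$ connected components, and each is an equisingular family. Hence $Z(n)\le12^{5n}$.

For (iii), note that the combinatorial type determines the numbers $|\mcC_i\cap\mcC_j|$ and $|\mcC_i\cap\mcC_j\cap\mcC_l|$. The first kind is lower semicontinuous. Where it is constant, the intersection points of each pair move continuously with constant multiplicities, and so the second kind is upper semicontinuous there. A family in which both kinds are constant is equisingular.

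It follows that the triples of distinct smooth conics with given values of these numbers form a locally closed subset of $\CC^{15}$. There are finitely many such subsets. Let $D$ bound the degrees of a set of equations for each of their closures. The arrangements of $n$ conics with given values of all the numbers then form a Zariski open subset of an algebraic set defined in degree at most $D$. So $N\le D^{5n}$. \qed

\section{Proof of Theorem~\ref{thm:NT}}

Let $\mcC':F'=0$ and $\mcC'':F''=0$ be transversal conics, and let $\mcC:F=0$ be bitangent to both. Then
\begin{equation}\label{eq:bitangent}
F=\alpha F'+l'^2=\beta F''+l''^2
\end{equation}
with $\alpha\beta\neq0$ and linear forms $l',l''$. So $\alpha F'-\beta F''=(l''-l')(l''+l')$ is one of the three singular members of the pencil. We call this member the {\it type} of $\mcC$ with respect to $(\mcC',\mcC'')$. It can be recorded by the ratio $(\alpha:\beta)$, or by a partition of $\mcC'\cap\mcC''$ into two pairs. The three types correspond to the three families of \cite{bt,bkt}.

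\begin{lem}\label{lem:type}
\begin{enumerate}
\item[(i)] If $\mcC$ avoids $\mcC'\cap\mcC''$, the partition is preserved by homeomorphisms of $\PP^2$ between such labeled triples of conics.
\item[(ii)] Each type occurs. A general conic of a given type avoids any given finite set, and is transversal to any given conic other than $\mcC'$ and $\mcC''$.
\end{enumerate}
\end{lem}

\proof On the double cover $z^2=F$, the conic $\mcC'$ splits into $z=\pm l'$, and $\mcC''$ splits into $z=\pm l''$. A component over $\mcC'$ meets the two components over $\mcC''$ above the two pairs of the partition. A homeomorphism lifts to this cover, so (i) follows.

Write a singular member as $\alpha F'-\beta F''=pq$ with $p,q$ linear. By (\ref{eq:bitangent}), the conics of this type belong to the family
\begin{equation}\label{eq:family}
F_t=\alpha F'+\tfrac14(tp-q/t)^2=\beta F''+\tfrac14(tp+q/t)^2\qquad(t\in\CC^*).
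\end{equation}
The line $p=0$ is tangent to neither $\mcC'$ nor $\mcC''$. Letting $t\to\infty$, we see that a general member is smooth and bitangent to both. There is no base point, since $p=q=F'=0$ has no solution. Finally, $\partial F_t/\partial t=(tp-q/t)(tp+q/t)/(2t)$ does not vanish at points of $\{F_t=0\}$ outside $\mcC'\cup\mcC''$. So transversality follows from Sard's theorem. \qed

We prove (i) of the theorem. By Lemma~\ref{lem:type}, the numbers of $\mcC_j$ of the three types form an arbitrary partition of $k$ into at most three parts. For $k\ge3$ a homeomorphism preserves $\{\mcC',\mcC''\}$, so this partition is a topological invariant. This recovers the result of \cite{bt}.

Conversely, take two arrangements with the same partition. Every permutation of the three types is induced by a permutation of the four points of $\mcC'\cap\mcC''$. So, after a projective transformation and a renumbering, the two arrangements have the same four points, and each $\mcC_j$ has the same type in both. Fix $p,q$ for each type. Then $\alpha$ and $\beta$ are regular functions of the basis $(F',F'')$ of the pencil. By (\ref{eq:family}), both arrangements belong to an irreducible family with parameters $(F',F'',t_1,\dots,t_k)$. The $k$-NT arrangements form a Zariski open, hence connected, subset of it. This proves (i).

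For (ii), let $n$ be large and put $m=\lceil\sqrt n\,\rceil$. Take a $2m$-NT arrangement
\[
\mcC'+\mcC''+\sum_{i=1}^m\mcA_i+\sum_{j=1}^m\mcA_j^*
\]
in which all $\mcA_i$ have one type and all $\mcA_j^*$ have another. Let $(\alpha,\beta)$ and $(\alpha^*,\beta^*)$ be the coefficients in (\ref{eq:bitangent}) for $\mcA_i$ and $\mcA_j^*$, so that $\alpha\beta^*\ne\alpha^*\beta$. Solve (\ref{eq:bitangent}) for $F'$ and $F''$. We find that, with respect to $(\mcA_i,\mcA_j^*)$, the conics $\mcC'$ and $\mcC''$ have the distinct types $(1/\alpha:1/\alpha^*)$ and $(1/\beta:1/\beta^*)$.

Fix $n-2m-2$ distinct pairs $(i,j)$. For each of them in turn, add a general conic $\mcD_{ij}$ bitangent to $\mcA_i$ and $\mcA_j^*$. We may give it the type of $\mcC'$, the type of $\mcC''$, or the third type. By Lemma~\ref{lem:type} (ii), the resulting $3^{n-2m-2}$ arrangements have only nodes and tacnodes and share one combinatorial type, in which any two conics are transversal or bitangent. By Lemma~\ref{lem:type} (i), no two of them are related by a label-preserving homeomorphism. A labeling is determined by the labels of the first $2m+2$ conics. Hence there are at least $3^{n-2m-2}/n^{2m+2}=3^{\,n-O(\sqrt n\log n)}$ unlabeled types. \qed

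\begin{thebibliography}{99}

\bibitem{act} E.~Artal Bartolo, J.-I.~Cogolludo and H.~Tokunaga: \emph{A survey on Zariski pairs}, Adv. Stud. Pure Math. \textbf{50} (2008), 1--100.

\bibitem{at} E.~Artal Bartolo and H.~Tokunaga: \emph{Zariski $k$-plets of rational curve arrangements and dihedral covers}, Topology Appl. \textbf{142} (2004), 227--233.

\bibitem{bannai} S.~Bannai: \emph{A note on splitting curves of plane quartics and multi-sections of rational elliptic surfaces}, Topology Appl. \textbf{202} (2016), 428--439.

\bibitem{bkt} S.~Bannai, M.~Kawashima and H.~Tokunaga: \emph{On the topology of the complements of reducible plane curves via Galois covers}, arXiv:1304.0536.

\bibitem{bs} S.~Bannai and T.~Shirane: \emph{Nodal curves with a contact-conic and Zariski pairs}, arXiv:1608.03760.

\bibitem{bt} S.~Bannai and H.~Tokunaga: \emph{On the Abel-Jacobi map for bisections of rational elliptic surfaces and Zariski $N$-plets for conic arrangements}, arXiv:1206.4409. See also \emph{Geometry of bisections of elliptic surfaces and Zariski $N$-plets for conic arrangements}, Geom. Dedicata \textbf{178} (2015), 219--237.

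\bibitem{cecil} T.~E.~Cecil: \emph{Lie Sphere Geometry}, 2nd ed., Springer, 2008.

\bibitem{degtyarev} A.~Degtyarev: \emph{Zariski $k$-plets via dessins d'enfants}, arXiv:0710.0279.

\bibitem{gb} B.~Guerville-Ball\'e: \emph{The loop linking number of line arrangements}, arXiv:2004.03550.

\bibitem{gm} B.~Guerville-Ball\'e and J.-B.~Meilhan: \emph{A linking invariant for algebraic curves}, arXiv:1602.04916.

\bibitem{lp} M.~L\"onne and M.~Penegini: \emph{On Zariski multiplets of branch curves from surfaces isogenous to a product}, arXiv:1809.09854.

\bibitem{nt} M.~Namba and H.~Tsuchihashi: \emph{On the fundamental groups of Galois covering spaces of the projective plane}, Geom. Dedicata \textbf{105} (2004), 85--105.

\bibitem{naruki} I.~Naruki: \emph{Some invariants for conics and their applications}, Publ. RIMS, Kyoto Univ. \textbf{19} (1983), 1139--1151.

\bibitem{shimada} I.~Shimada: \emph{Zariski multiples associated with quartic curves}, arXiv:2209.11938.

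\bibitem{shirane} T.~Shirane: \emph{Galois covers of graphs and embedded topology of plane curves}, arXiv:1803.02006.

\end{thebibliography}

\end{document}
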